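\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\ve}{\varepsilon}
\newcommand{\nd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\sumd{\sideset{}{^{\delta}}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Moments of Maass Special $L$-values]{Lower Order Terms for the Moments of Maass Special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Hecke--Maass cusp forms $f$ of level one, with spectral parameters $t_f$ and harmonic weights $\omega_f$, we prove
\begin{align*}
\sum_{t_f\le T}\omega_fL(1/2+it_f,f)={}&\frac{T^2}{\pi^2}+\frac{4\zeta(1/2)}{3\pi^{3/2}}T^{3/2}-\frac{2\mathfrak c\,\zeta(1/2)}{\pi}T\\
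&+O\bigg(\frac{T}{(\log T)^{3/4}|\zeta(1+2iT)|^{1/4}}\bigg),
\end{align*}
where $\mathfrak c$ is an explicit Euler product. The error term is $o(T)$, and we show that it is $\Omega(T/\log T)$. This sharpens and corrects a formula of Qi, whose error term is $O(T^{1+\ve})$. We also establish the secondary terms that Qi predicted for the second, third, and fourth moments.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $f$ run through an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbf Z)$, each of them even ($\delta_f=0$) or odd ($\delta_f=1$). A superscript $\delta$ on a sum selects the forms with $\delta_f=\delta$. We write $1/4+t_f^2$ ($t_f>0$) and $\lambda_f(n)$ for the Laplace and Hecke eigenvalues of $f$, and $\rho_f(1)$ for the coefficient of $\sqrt yK_{it_f}(2\pi y)e(x)$ in $f(x+iy)$, where $e(x)=\exp(2\pi ix)$. Put
\[
\omega_f=\frac{|\rho_f(1)|^2}{\cosh\pi t_f},\qquad L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s},\qquad L_f=L(1/2+it_f,f).
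\]

Qi \cite{Qi1} evaluated the mean value of $L_f$ up to $O(T^{3/2+\ve})$. He then found that it has a secondary term. Theorem 1.1 of \cite{Qi2} asserts that
\begin{equation}\label{eq:Qi}
\sumd_{t_f\le T}\omega_fL_f=\frac{T^2}{2\pi^2}+(1-\delta)\frac{4T^{3/2}}{3\pi^{3/2}}+O\big(T^{1+\ve}\big).
\end{equation}

Our first aim is to extract a third term, of order $T$, and to determine the size of what is left up to a small power of $\log T$. Let $\mathfrak c=\prod_p(1-p^{-3/2}+p^{-2})$, and define $R_\delta(T)$ by
\begin{equation}\label{eq:R}
\sumd_{t_f\le T}\omega_fL_f=\frac{T^2}{2\pi^2}+(1-\delta)\zeta(1/2)\bigg(\frac{4T^{3/2}}{3\pi^{3/2}}-\frac{2\mathfrak cT}{\pi}\bigg)+R_\delta(T).
\end{equation}

\begin{theorem}\label{thm:first}
For $\delta=0,1$ and $T\to\infty$ we have
\begin{equation}\label{eq:upper}
R_\delta(T)\ll\frac{T}{(\log T)^{3/4}|\zeta(1+2iT)|^{1/4}},
\end{equation}
\begin{equation}\label{eq:lower}
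\int_T^{T+1}|R_\delta(t)|\,\nd t\ge\Big(\frac1{2\pi^2}+o(1)\Big)\frac T{\log T}.
\end{equation}
\end{theorem}

By the Vinogradov--Korobov bound for $1/\zeta(1+it)$ (see \cite[\S6.19]{Ti}), it follows that
\[
R_\delta(T)\ll T(\log T)^{-7/12}(\log\log T)^{1/12}.
\]
A zero-free half-plane for $\zeta(s)$, such as the one announced in \cite{OA}, gives $1/\zeta(1+it)\ll\log\log t$ and hence $R_\delta(T)\ll T(\log T)^{-3/4}(\log\log T)^{1/4}$. Our proofs do not use \cite{OA}.

The factor $\zeta(1/2)=-1.46\ldots$ in \eqref{eq:R} is missing from \eqref{eq:Qi}. The reason is that the quantity $L_0(1)$ of \cite[Definition 1.3]{Qi2} equals $\zeta(1/2)$, but is evaluated as $1$ in \cite[\S2.3]{Qi2}. After this correction, the secondary term of \cite{Qi2} agrees with ours, which is derived independently.

Our second aim is to find the secondary terms of higher moments.

\begin{theorem}\label{thm:higher}
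Let $a,b\in\{0,1,2\}$, not both zero. Put $\theta=1$ if $a,b\le1$ and $\theta=4/3$ otherwise. Then
\[
\sumd_{t_f\le T}\omega_fL_f^a\overline{L}{}_f^{\,b}=\int_0^{T/\pi}M^\delta_{a,b}(q)\,\nd q+O_\ve\big(T^{\theta+\ve}\big),
\]
where
\[
M^\delta_{a,b}(q)=qP^\delta_{a,b}(\log q)+(1-\delta)\sqrt q\,Q_{a,b}(\log q),
\]
and $P^\delta_{a,b}$, $Q_{a,b}$ are the non-zero polynomials of Definitions \ref{def:P} and \ref{def:Q}.
\end{theorem}

With a fixed smooth weight in place of the sharp cut-off, the error is $O(T^{1+\ve})$ in every case (Theorem \ref{thm:smooth}). Adding the two parities, we obtain the following.

\begin{coro}\label{cor}
With $\gamma$ the Euler constant, we have
\begin{align}
\label{eq:second}
\sum_{t_f\le T}\omega_f|L_f|^2&=\frac{T^2}{\pi^2}\Big(\log\frac T{8\pi^2}+\gamma-\frac12\Big)+\frac{8\zeta(1/2)^2}{3\pi^{3/2}}T^{3/2}+O\big(T^{1+\ve}\big),\\
\label{eq:fourth}
\sum_{t_f\le T}\omega_f|L_f|^4&=T^2P(\log T)+T^{3/2}Q(\log T)+O\big(T^{4/3+\ve}\big),
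\end{align}
for polynomials $P(x)$ and $Q(x)$ with leading terms $\dfrac{x^4}{12\pi^2}$ and $\dfrac{4\zeta(1/2)^3x^3}{9\pi^{3/2}\zeta(3/2)}$.
\end{coro}

\subsection{Previous Example: the Mean Square of Dirichlet $L$-functions}

In \cite{Qi2} the secondary term is compared with the one in the cubic moment of quadratic Dirichlet $L$-functions. There is an older and closer parallel. For prime $q$, a theorem of Heath-Brown \cite{HB} gives
\[
\sum_{\chi\,(\mathrm{mod}\,q)}|L(1/2,\chi)|^2=q\Big(\log\frac q{8\pi}+\gamma\Big)+2\zeta(1/2)^2\sqrt q+O(\log q).
\]
The main terms of \eqref{eq:second} are exactly twice the integral of these main terms over $0<q\le T/\pi$. Thus $L_f$ behaves like a central Dirichlet $L$-value of ``modulus'' $t_f/\pi$. Accordingly, the polynomials $P^\delta_{a,b}$ have the unitary shape described by Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS}.

\subsection{Remarks}

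The $T^2$-terms of \eqref{eq:second} are due to Qi \cite{Qi1}, with error $O(T^{3/2+\ve})$. In \cite[\S1.2]{Qi2} he conjectured that the second and higher moments have secondary terms, without specifying them. For the fourth, sixth, and eighth moments, the bound $O(T^{2+\ve})$ comes from the works of Luo \cite{Luo1}, Young \cite{Yo}, and Chandee and Li \cite{CL}; see \cite{LiL} for recent developments. The mean square of Rankin--Selberg special values, a cuspidal analogue of the fourth moment, is studied in \cite{Luo2,Qi3}. We know of no earlier asymptotic formula for the third or fourth moment of $L_f$. The exponent $4/3$ in \eqref{eq:fourth} is the one obtained by Ivi\'c \cite{Iv} at the central point.

Our results fall short of the expected truth in two respects. First, we do not prove $R_\delta(T)\ll T/\log T$. The lower bound \eqref{eq:lower} reflects an oscillating term $\pi^{-2}\int_0^TtX(t)\nd t$, with $X(t)$ as in Definition \ref{def:gamma}, which is also visible in the explicit formula of \cite{Qi2}. One expects a power saving once this term is removed. That would give a power saving for the sum of $\omega_fL_f$ over a single Laplace eigenspace, which is close to the open problem of bounding eigenvalue multiplicities. Second, Theorem \ref{thm:higher} should hold with $\theta=1$ throughout, and we reach this only with smooth weights.

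\subsection{The Smoothed Formulae}

The theorems above will be deduced from three results with smooth weights. We need some definitions to state them. The parity $\delta$ is fixed and often suppressed.

\begin{defn}\label{def:gamma}
Put
\[
g(z)=\pi^{-z/2}\Gamma\Big(\frac14+\frac{\delta+z}2\Big),\qquad\varpi(z)=\frac{g(0)}{g(-z)},\qquad X(t)=(-1)^\delta\frac{g(-2it)}{g(2it)}.
\]
The function $\varpi(z)$ is entire, and it vanishes at $z=1/2+l$ for all integers $l\ge0$ with $l\equiv\delta\ (\mathrm{mod}\ 2)$. The functional equation gives $L_f=X(t_f)\overline{L_f}$.
\end{defn}

\begin{defn}\label{def:P}
For $\alpha=(\alpha_1,\dots,\alpha_k)$ and $S\subset\{1,\dots,k\}$, put $\sigma=\sum_j\alpha_j$, $\sigma_S=\sum_{j\in S}\alpha_j$, and
\begin{align*}
\zeta_S(\alpha;q)&=q^{\sigma/2-\sigma_S}\prod_{l\notin S}\prod_{j\in S}\zeta(1+\alpha_l-\alpha_j),\\
\varpi_S(\alpha;s)&=\prod_{l\notin S}\varpi(\alpha_l+s)\prod_{j\in S}\varpi(-\alpha_j-s).
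\end{align*}
With $k=a+b$, define
\begin{equation}\label{eq:P}
P^\delta_{a,b}(\log q)=\lim_{\alpha\to0}\sum_{|S|=b}\zeta_S(\alpha;q)\varpi_S(\alpha;0).
\end{equation}
The sum is symmetric in $\alpha$ and has at most simple poles along $\alpha_l=\alpha_j$, so it is holomorphic at $0$. The polynomial $P^\delta_{a,b}$ has degree $ab$. Its leading coefficient is $1$, $1$, $1/2$, $1/12$ for $ab=0,1,2,4$ respectively.
\end{defn}

\begin{defn}\label{def:Q}
With $k=a+b$, define $Q_{a,b}=2\zeta(1/2)^k(Q_a+Q_b)$, where
\[
Q_0(x)=0,\qquad Q_1(x)=1,\qquad Q_2(x)=\operatorname*{Res}_{z=0}\frac{\zeta(1+z)^k\exp(xz)}{\zeta(1/2+z)\zeta(3/2+z)}.
\]
\end{defn}

\begin{defn}
A function on $[T/4,4T]$ is \emph{flat of size $Y$} if its $j$-th derivative is $O_j(YT^{-j})$ for all $j\ge0$. A \emph{flat weight} is a smooth function supported in $[T/4,4T]$ that is flat of size $1$.
\end{defn}

Throughout, $\eta=1/100$ and $\varLambda=\eta\log T$.

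\begin{theorem}\label{thm:band}
Let $\phi=w\psi$, where $w$ is a flat weight and either $\psi=1$ or
\[
\psi(t)=\int_{-\varLambda}^{\varLambda}\hat\psi(\xi)e^{i\xi t}\nd\xi,\qquad\hat\psi(\xi)\ll\min\{T,1/|\xi|\}.
\]
Then
\[
\sumd_f\omega_f\phi(t_f)L_f=\int\phi(t)m_\delta(t)\nd t+O\big(T^{4/5}\big),
\]
where
\[
m_\delta(t)=\frac{t(1+X(t))}{\pi^2}+(1-\delta)\frac{2\zeta(1/2)}\pi\bigg(\sqrt{\frac t\pi}-\frac{\zeta(1/2+2it)}{|\zeta(1+2it)|^2}\bigg).
\]
\end{theorem}

\begin{theorem}\label{thm:window}
There is an absolute constant $A_0$ such that
\[
\sum_{T/2\le t_f\le2T}\frac{\omega_f|L_f|}{(1+|t_f-T|\log T)^{A_0}}\ll\frac T{(\log T)^{3/4}|\zeta(1+2iT)|^{1/4}}.
\]
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $a,b$ be as in Theorem \ref{thm:higher}, and let $T^\ve\le\varPi\le T$. Let $\phi$ be real, smooth, and supported in $[T/4,4T]$, with $\int|\phi^{(j)}|\ll_j\varPi^{1-j}$ for $j\ge1$. Then
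\[
\sumd_f\omega_f\phi(t_f)L_f^a\overline{L}{}_f^{\,b}=\int\phi(\pi q)M^\delta_{a,b}(q)\nd q+O\big(T^{1+\ve}\sqrt{T/\varPi}\big).
\]
If $a,b\le1$, the factor $\sqrt{T/\varPi}$ may be omitted.
\end{theorem}

Windows of length $1/\log T$ in the Kuznetsov formula were used by Sarnak \cite{Sa} and X.~Li \cite{LiX}. For Theorem \ref{thm:window} we combine them with the method of Radziwi\l\l\ and Soundararajan \cite{RS} for fractional moments (see also \cite{HRS}).

For Theorem \ref{thm:smooth} we write $L_f^a\overline L{}_f^{\,b}=X(t_f)^{-b}L_f^{a+b}$. When $b=2$, the Kuznetsov formula produces Kloosterman sums of moduli $c$ of size up to $T$, with a weight that oscillates roughly like $e(-cd)$ for an integer $d$. We remove this oscillation by inserting the factor $e(cd)=1$, a device familiar from Jutila's work \cite{Ju1}. We then apply the Kuznetsov formula in reverse, as in the treatment of the fourth moment at the central point by Kuznetsov and Motohashi \cite{Mo2}, but no Vorono\"i summation is needed in between. The main and secondary terms both come from the continuous spectrum on the dual side.

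\section{Proof of Theorems \ref{thm:first} and \ref{thm:higher}: the Asymptotic Formulae}

In this section we assume Theorems \ref{thm:band}--\ref{thm:smooth}.

\subsection{Preparation: the Eisenstein Integral}

\begin{lem}\label{lem:Eis}
We have
\[
\int_0^T\frac{\zeta(1/2+2it)}{|\zeta(1+2it)|^2}\nd t=\mathfrak cT+O\Big(\frac T{\log T}\Big).
\]
\end{lem}

\begin{proof}
It suffices to treat the integral over $[T,2T]$. Let $Y=T^{1/10}$. The Perron formula and the Vinogradov--Korobov zero-free region give
\[
\frac1{\zeta(1+2it)}=\sum_{d\le Y}\frac{\mu(d)}{d^{1+2it}}+O\big((\log T)^{-5}\big).
\]
Since $\int_T^{2T}|\zeta(1/2+2it)|\nd t\ll T\sqrt{\log T}$, we may replace $1/\zeta(1+2it)$ by this polynomial. By \cite[Theorem 4.11]{Ti} we may also replace $\zeta(1/2+2it)$ by $\sum_{n\le T}n^{-1/2-2it}$. We are left with
\[
\sum_{n\le T}\sum_{d,m\le Y}\frac{\mu(d)\mu(m)}{\sqrt n\,dm}\int_T^{2T}\Big(\frac m{dn}\Big)^{2it}\nd t.
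\]
If $dn\ne m$, then $|\log(m/dn)|\gg1/Y$, so these terms give $O(T^{1/2+\ve}Y)$. The terms with $dn=m$ give $T\prod_p\big(1-p^{-1}(p^{-1/2}-p^{-1})\big)+O(T^{1+\ve}Y^{-1/2})$.
\end{proof}

\subsection{Removal of the Smooth Weight}

Fix a smooth $w_0$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Put $w_T(t)=w_0(t/2T)-w_0(t/T)$, a flat weight supported in $[T/2,3T/2]$. For $t>0$,
\begin{equation}\label{eq:dyadic}
\mathbf 1_{t\le T}=w_T(t)\mathbf 1_{t\le T}+\sum_{j\ge1}w_{T/2^j}(t).
\end{equation}
From now on, $\chi\ge0$ is a fixed even smooth function, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let
\[
\psi(t)=\int\chi(\xi/\varLambda)\frac{\sin T\xi}{\pi\xi}e^{i\xi t}\nd\xi.
\]
This is the convolution of $\mathbf 1_{[-T,T]}$ with a Schwartz function of mass $1$ and width $1/\varLambda$. Hence $\psi(t)-\mathbf 1_{t\le T}\ll_A(1+|t-T|\log T)^{-A}$ for $t>0$.

Replace $w_T\mathbf 1_{t\le T}$ by $w_T\psi$ in \eqref{eq:dyadic}. By Theorem \ref{thm:window}, this changes the spectral sum by at most a constant times the right side of \eqref{eq:upper}. It changes the integral against $m_\delta$ by $O(T/\log T)$, which is admissible because $\zeta(1+2iT)\ll\log T$. Applying Theorem \ref{thm:band} to each piece, we find that the left side of \eqref{eq:R} equals $\int_0^Tm_\delta(t)\nd t$, with an error as in \eqref{eq:upper}.

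By the Stirling formula,
\begin{equation}\label{eq:X'}
X'(t)/X(t)=-2i\log(t/\pi)+O(t^{-2}),
\end{equation}
so partial integration gives $\int_0^TtX(t)\nd t\ll T/\log T$. Now \eqref{eq:upper} follows from Lemma \ref{lem:Eis}.

\subsection{The Lower Bound}

Write \eqref{eq:R} as $S(T)=M(T)+R_\delta(T)$. Let $\varphi(t)=\varphi_0(t-T)$, with $\varphi_0\in C_c^\infty(0,1)$ fixed and $0\le\varphi_0\le1$. Since $R_\delta(t)=o(t)$,
\[
\int\varphi\,\nd S=\int\varphi M'\nd t-\int\varphi'R_\delta\,\nd t=\frac T{\pi^2}\int\varphi_0+o(T).
\]
As $\overline{X(t_f)}L_f=\overline{L_f}$, the complex conjugate of the left side is $\int\varphi\overline X\nd S$. On the other hand, $\int\varphi\overline XM'\nd t=o(T)$ by \eqref{eq:X'}. Therefore
\[
-\int(\varphi\overline X)'R_\delta\,\nd t=\frac T{\pi^2}\int\varphi_0+o(T).
\]
Here $|(\varphi\overline X)'|\le2\log T+O(1)$. Taking $\int\varphi_0$ arbitrarily close to $1$, we obtain \eqref{eq:lower}. This proves Theorem \ref{thm:first}.

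\subsection{Proof of Theorem \ref{thm:higher}}

Take $\varPi=T^\ve$ if $a,b\le1$, and $\varPi=T^{1/3}$ otherwise. Replace $w_T(t)\mathbf 1_{t\le T}$ in \eqref{eq:dyadic} by $w_T(t)w_0((t-T)/\varPi)$, and apply Theorem \ref{thm:smooth} to each piece. The errors from that theorem, and the change in the main term, are $O(T^{\theta+\ve})$.

The change in the spectral sum is
\[
\ll\sum_f\omega_f\,\chi\Big(\frac{t_f-T}{2\varPi}\Big)\big(1+|L_f|^{2\max\{a,b\}}\big).
\]
This is also $O(T^{\theta+\ve})$, by Theorem \ref{thm:smooth} for the pair $(1,1)$ or $(2,2)$ and by \eqref{eq:LS} below with $N=1$.

\section{Preliminaries}

We always write $q=t/\pi$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for any prescribed $A$. The value of $\ve$ may change from line to line. Let $\mathscr S$ be the space of smooth functions on $[0,\infty)$ that decay rapidly together with all derivatives. We write $\Psi=O_{\mathscr S}(Y)$ if $\Psi^{(j)}(x)\ll_{j,A}Y(1+x)^{-A}$ for all $j$ and $A$.

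\subsection{Oscillatory Integrals}

A \emph{wave} is a function
\[
h(t)=h_0(t)X(t)^{-l}e^{i\xi t},
\]
where $l$ is a bounded integer, $\xi\ll\log T$ is real, and $h_0$ is smooth and supported in $[T/4,4T]$, with $h_0^{(j)}\ll_jT^{O(1)-j\ve}$. Its \emph{frequency} is $\mu(t)=2l\log q+\xi$.

The phase of $h$ has derivative $\mu(t)+O(T^{-2})$, and its $j$-th derivative is $O(T^{1-j})$ for $j\ge2$. If $|\mu(t)|\ge\mu_0\gg1$ on the support, then each partial integration gains $\mu_0^{-1}T^{-\ve}$, so
\begin{equation}\label{eq:wave}
\int h(t)\nd t\ll_A(\mu_0T)^{-A}.
\end{equation}
This bound does not require $\xi\ll\log T$.

\subsection{Bessel Functions}

For $x>0$ put
\[
B^+_\nu(x)=\frac{\pi\,(J_{-2\nu}-J_{2\nu})(4\pi\sqrt x)}{2\sin\pi\nu},\qquad B^-_\nu(x)=2\cos(\pi\nu)K_{2\nu}(4\pi\sqrt x).
\]
By \cite[\S\S6.21, 6.22]{Wa}, for real $t$,
\begin{equation}\label{eq:Bint}
B^\pm_{it}(x)=\int_{-\infty}^\infty\cos\big(2\pi\sqrt x(e^r\pm e^{-r})\big)e^{2itr}\nd r.
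\end{equation}
In particular, $B^\pm_{it}(x)\ll\log(2+|t|+1/x)$ by the first derivative test. The Mellin transforms of $B^+_\nu$ and $B^-_\nu$ are (see \cite[\S\S13.21, 13.24]{Wa})
\[
\widetilde B^\pm_\nu(s)=(2\pi)^{-2s}\Gamma(s+\nu)\Gamma(s-\nu)\cdot\begin{cases}\cos\pi s,&\text{for }+,\\ \cos\pi\nu,&\text{for }-,\end{cases}
\]
for $|\Re\nu|<\Re s<1/4$. Let $C(s)=(2\pi)^{-s}\Gamma(s)\cos(\pi(s-\delta)/2)$ be the Mellin transform of $\cos(2\pi x-\pi\delta/2)$. Then
\begin{equation}\label{eq:C}
\frac12\sum_\pm(\pm1)^\delta\widetilde B^\pm_\nu(s)=(-1)^\delta C(s+\nu)C(s-\nu),\qquad C\Big(\frac12-z\Big)=\frac{\varpi(-z)}{2\varpi(z)}.
\end{equation}

The power series of $J_{2it}$ and $I_{2it}$ give
\begin{equation}\label{eq:split}
\frac{2t}{\pi^2}\tanh(\pi t)B^\pm_{it}(x)=\frac12\beta(t)x^{it}F_t(\pm x)+\frac12\overline{\beta(t)x^{it}F_t(\pm x)},
\end{equation}
where
\[
\beta(t)=\frac{2it(2\pi)^{2it}}{\pi\cosh(\pi t)\Gamma(1+2it)},\qquad F_t(x)=\sum_{l\ge0}\frac{(-4\pi^2x)^l}{l!\,(1+2it)_l}.
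\]
We call the two terms in \eqref{eq:split} the \emph{direct} and the \emph{conjugate} part. By the Stirling formula,
\begin{equation}\label{eq:beta}
X(t)=i^\delta e^{\pi i/4}\Big(\frac eq\Big)^{2it}\Big(1+O\Big(\frac1t\Big)\Big),\qquad\frac{\beta(t)}{X(t)}=\frac{2\sqrt q}{\pi i^{\delta}}\Big(1+O\Big(\frac1t\Big)\Big),
\end{equation}
and both $O$-terms are flat of size $1/T$.

\subsection{Kuznetsov Trace Formulae}

Let $\tau_\nu(n)=\sum_{n_1n_2=n}(n_1/n_2)^\nu$. For a quantity $H(t,\lambda)$ that depends on a spectral parameter and a system of Hecke eigenvalues, put
\[
\langle H\rangle=\sumd_f\omega_fH(t_f,\lambda_f)+\frac{2(1-\delta)}\pi\int_0^\infty\frac{H(t,\tau_{it})}{|\zeta(1+2it)|^2}\nd t.
\]
Let $h$ be even, and holomorphic and $O((1+|t|)^{-3})$ for $|\Im t|\le1$. By \cite[Theorems 2.2, 2.4]{Mo1},
\begin{equation}\label{eq:Kuz}
\begin{split}
\langle h(t)\lambda(m)&\lambda(n)\rangle=\frac{\mathbf 1_{m=n}}{\pi^2}\int_0^\infty h(t)t\tanh(\pi t)\nd t\\
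&+\sum_\pm(\pm1)^\delta\sum_{c\ge1}\frac{S(m,\pm n;c)}c\int_0^\infty h(t)\frac{2t}{\pi^2}\tanh(\pi t)B^\pm_{it}\Big(\frac{mn}{c^2}\Big)\nd t,
\end{split}
\end{equation}
where $S(m,n;c)$ is the Kloosterman sum.

\begin{lem}\label{lem:Kuz}
Let $h$ be a wave and $m,n\le T^{3}$. For each $A$ and all sufficiently large fixed $A'$, formula \eqref{eq:Kuz} holds with $c$ restricted to $c\le T^{A'}$ and with an error $O(T^{-A})$.
\end{lem}

\begin{proof}
Write $h=h_1+h_2$, where $\hat h_1(\xi)=\hat h(\xi)\chi(\xi/(C_0\log T))$ and $C_0$ is a large constant. By \eqref{eq:wave}, $h_2(t)\ll(T+|t|)^{-B}$ on $\mathbf R$ for every $B$. The function $h_1$ is entire, and it is $O(T^{O(1)}(1+|t|)^{-3})$ for $|\Im t|\le1$. Apply \eqref{eq:Kuz} to $h_1(t)+h_1(-t)$.

For an even test function, the last integral in \eqref{eq:Kuz} is the integral over $\mathbf R$ of the direct part. Shifting to $\Im t=-3/8$ shows that it is $O(T^{O(1)}x^{3/8})$ for $x=mn/c^2\le1$. By the Weil bound, the terms $c>T^{A'}$ contribute $O(T^{-A})$. In all other terms we may replace $h_1(t)+h_1(-t)$ by $h(t)$ with negligible error.
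\end{proof}

For the reverse direction, define for $\Psi\in\mathscr S$ and $\Re u>|\Re\nu|$
\[
\mathscr B^\pm\Psi(u,\nu)=\int_0^\infty B^\pm_\nu(x)\Psi(x)x^{u}\frac{\nd x}x,\qquad\mathscr B_\ell\Psi(u)=\int_0^\infty J_{\ell-1}(4\pi\sqrt x)\Psi(x)x^{u}\frac{\nd x}x.
\]
For $\Re u=2$, Theorems 2.3 and 2.5 of \cite{Mo1} give
\begin{equation}\label{eq:Kuz2}
\begin{split}
\sum_{c\ge1}&\frac{S(1,\pm n;c)}c\Big(\frac n{c^2}\Big)^u\Psi\Big(\frac n{c^2}\Big)=\frac12\sum_f(\pm1)^{\delta_f}\omega_f\lambda_f(n)\mathscr B^\pm\Psi(u,it_f)\\
&+\frac1{2\pi i}\int_{(0)}\frac{\tau_\nu(n)\mathscr B^\pm\Psi(u,\nu)}{\zeta(1+2\nu)\zeta(1-2\nu)}\nd\nu+\sum_{\ell\text{ even}}\,\sum_{f\in H_\ell}\omega^\pm_f\lambda_f(n)\mathscr B_\ell\Psi(u).
\end{split}
\end{equation}
Here $H_\ell$ is the Hecke basis of holomorphic cusp forms of weight $\ell$. Of the constants $\omega_f^\pm$ we only need that $\omega^-_f=0$ and $\sum_{f\in H_\ell}|\omega_f^+|\ll\ell^{O(1)}$.

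\subsection{Approximate Functional Equations}

Let $t\asymp T$, and let $(t,\lambda)$ occur in $\langle\,\cdot\,\rangle$. Put $L(s)=\sum\lambda(n)n^{-s}$ and
\[
Z(z)=e^{-\pi iz/4}\frac{g(z+2it)}{g(2it)}\varpi(z)L(1/2+it+z).
\]
Then $Z(0)=L(1/2+it)$, and the functional equation reads $Z(z)=X(t)\overline{Z(-\bar z)}$. For a cusp form, $Z$ is entire. For an Eisenstein series, the zero of $\varpi$ cancels the pole at $z=1/2$, and the only poles are at $\pm1/2-2it$.

Let $1\le k\le4$ and $\alpha_j\ll1/\log T$. By the Hecke relations,
\begin{equation}\label{eq:D}
\prod_{j=1}^kL(s+\alpha_j)=\sum_{d,n\ge1}\frac{D(d,n)\lambda(n)}{(d^2n)^s},\qquad\sum_{n\ge1}\frac{D(1,n)}{n^s}=\prod_{j=1}^k\zeta(s+\alpha_j),
\end{equation}
with coefficients $D(d,n)\ll(dn)^\ve$ that do not depend on $\lambda$. Put
\[
G(s)=e^{s^2}\prod_{j=1}^k\varpi(\alpha_j+s),\qquad V(x)=\frac1{2\pi i}\int_{(2)}G(s)x^{-s}\frac{\nd s}s.
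\]

\begin{lem}\label{lem:AFE}
Let $a,b\ge0$ be real with $a+b=k$. Up to a negligible error,
\begin{equation}\label{eq:AFE}
\prod_{j=1}^kZ(\alpha_j)=\Sigma_b(\alpha)+X(t)^k\overline{\Sigma_a(-\bar\alpha)},\qquad\Sigma_b(\alpha)=\sum_{d,n}\frac{D(d,n)\lambda(n)}{(d^2n)^{1/2+it}}V_t\Big(\frac{d^2n}{q^b}\Big).
\end{equation}
Here $V_t$ is defined like $V$, with $G(s)$ replaced by
\[
G(s,t)=q^{\sigma/2}G(s)\Big(1+\sum_{1\le l\le J}p_l(s)t^{-l}\Big).
\]
The $p_l$ are polynomials with bounded coefficients, and $p_l(0)=0$ if $\alpha=0$. Likewise, up to a negligible error,
\begin{equation}\label{eq:AFE2}
|Z(0)|^2=2\sum_n\frac{\lambda(n)\tau_{it}(n)}{\sqrt n}W_t\Big(\frac nq\Big),\quad W_t(x)=\frac1{2\pi i}\int_{(2)}\zeta(1+2s)G^*(s,t)x^{-s}\frac{\nd s}s,
\end{equation}
where $G^*(s,t)$ has the same shape as $G(s,t)$ with $k=2$ and $\alpha=0$.
\end{lem}

\begin{proof}
Integrate $q^{(b-a)s/2}e^{s^2}s^{-1}\prod_jZ(\alpha_j+s)$ along $\Re s=2$, shift to $\Re s=-2$, and apply the functional equation. Because of $e^{s^2}$, the range $|s|>T^{1/4}$ and the Eisenstein poles are negligible. In the remaining range, replace $q^{-z/2}e^{-\pi iz/4}g(z+2it)/g(2it)$ by sufficiently many terms of its Stirling expansion in powers of $1/t$. The first term is $1$, and the other coefficients are polynomials in $z$ that vanish at $0$. This gives \eqref{eq:AFE}. For \eqref{eq:AFE2}, argue in the same way with the even function $Z(s)\overline{Z(\bar s)}$.
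\end{proof}

Since $G(s,t)$ is entire, $V_t(x)=G(0,t)+O(x^A)$ as $x\to0$, and this may be differentiated. Thus $V(0)=G(0)$ and
\begin{equation}\label{eq:V}
\partial_t^jV_t=O_{\mathscr S}(T^{-j}),\qquad V_t=q^{\sigma/2}V+O_{\mathscr S}(1/T).
\end{equation}

\subsection{The Spectral Large Sieve}

For $U\ge1$, Jutila's inequality \cite{Ju2} states that
\begin{equation}\label{eq:LS}
\sum_{|t_f-U|\le1}\omega_f\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(U+N)^{1+\ve}\sum_{n\le N}|a_n|^2.
\end{equation}
Let $0\le\Re z\le1/4$ and $Y=1+\big||\Im z|-U\big|$. The approximate functional equation \cite[Theorem 5.3]{IK} for $L(1/2+z,f)^2$ has length $O((UY^2)^{1+\ve})$, and its weights are separated from $t_f$ by their Mellin integrals. So \eqref{eq:LS} yields
\begin{equation}\label{eq:4th}
\sum_{|t_f-U|\le1}\omega_f\big(1+|L(1/2+z,f)|^4\big)\ll U^{1+\ve}Y^3.
\end{equation}

\section{More on Bessel Functions}

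\subsection{Small and Large Arguments}

\begin{lem}\label{lem:F}
Let $t\asymp T$, $1\le Y\le\sqrt T$, and let $x$ be real with $|x|\le TY$. Then
\[
\partial_t^j\partial_x^lF_t(x)\ll_{j,l}(Y/T)^jT^{-l},\qquad F_t(x)=e(x/q)+O(Y^2/T).
\]
\end{lem}

\begin{proof}
Allow $t$ and $x$ to be complex, and put $\nu=2it$, $z=-4\pi^2x$. As a function of $z$, $F$ satisfies $zF''+(1+\nu)F'=F$. Hence the coefficients of $F'/F=\sum r_nz^n$ satisfy
\[
r_0=\frac1{1+\nu},\qquad(n+1+\nu)r_n=-\sum_{j+l=n-1}r_jr_l.
\]
Comparison with the Catalan numbers gives $|r_n|\le4^n|\Im\nu|^{-2n-1}$. So for $|z|\le|\Im\nu|^2/8$,
\[
F=\exp\Big(\frac z{1+\nu}+O\Big(\frac{|z|^2}{|\Im\nu|^3}\Big)\Big).
\]
This proves the second claim. It also shows that $F\ll1$ on a polydisc about the real point $(t,x)$ with radii $\asymp T/Y$ and $T$. The first claim follows from the Cauchy estimates.
\end{proof}

Consequently, let $h$ be a wave of frequency $\mu$, and let $T^{-O(1)}\le x\le T^{3/2}$. Then the products of $h$ with the direct and the conjugate part are waves, of respective frequencies
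\begin{equation}\label{eq:freq}
\mu+\log(x/q^2),\qquad\mu-\log(x/q^2).
\end{equation}

\begin{lem}\label{lem:large}
If $x\ge T^{3/2}$ and $h$ is a wave of frequency $\mu\ge\log T$, then $\int h(t)B^\pm_{it}(x)\nd t$ is negligible.
\end{lem}

\begin{proof}
Split \eqref{eq:Bint} smoothly at $|r|=\frac13\log T$. In the outer part $\sqrt xe^{|r|}\gg T^{13/12}$, so it is negligible by partial integration in $r$. In the inner part $h(t)e^{2itr}$ has frequency $\gg\log T$, and \eqref{eq:wave} applies.
\end{proof}

\subsection{The Bessel Transforms}

\begin{lem}\label{lem:transform}
Let $\Psi=O_{\mathscr S}(1)$ have Mellin transform $\widetilde\Psi$. Then
\begin{equation}\label{eq:Parseval}
\mathscr B^\pm\Psi(u,\nu)=\frac1{2\pi i}\int_{(\kappa)}\widetilde\Psi(s)\widetilde B^\pm_\nu(u-s)\nd s,\qquad0<\kappa<\Re u-|\Re\nu|.
\end{equation}
Both transforms continue to the region $0<\Re u\le2$, $|\Re\nu|\le1/2$, with poles only at $u=\pm\nu$. For $\nu\ne0$, both have at $u=\nu$ the polar part
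\begin{equation}\label{eq:polar}
\frac{(2\pi)^{-2\nu}\Gamma(2\nu)\cos(\pi\nu)\Psi(0)}{u-\nu}.
\end{equation}
If $|u+\nu|,|u-\nu|\gg1$ in this region, then both transforms are
\begin{equation}\label{eq:Bbound}
\ll_A\frac{(1+|\nu|)^{-2\Re\nu-1/2}}{(1+|u+\nu|)^A}+\frac{(1+|\nu|)^{2\Re\nu-1/2}}{(1+|u-\nu|)^A}.
\end{equation}
Moreover, $\mathscr B_\ell\Psi(u)\ll_A(\ell+|u|)^{-A}$ for $0\le\Re u\le2$ and $\ell\ge2$.
\end{lem}

\begin{proof}
The function $\widetilde\Psi(s)$ decays rapidly in vertical strips. Its only pole in $\Re s>-1$ is at $0$, with residue $\Psi(0)$. Away from poles, the Stirling formula gives
\[
\widetilde B^\pm_\nu(s)\ll(1+|s+\nu|)^{\Re(s+\nu)-1/2}(1+|s-\nu|)^{\Re(s-\nu)-1/2}.
\]
So \eqref{eq:Parseval} follows from Mellin inversion if $\Re u-\kappa<1/4$, and in general by analytic continuation.

Shift the contour far to the right. The new integral is $O((1+|u+\nu|)^{-A}(1+|u-\nu|)^{-A})$. We cross the poles $s=u\pm\nu+l$ with $l\ge0$. For $|\nu|\ge1$ they are simple, with residues $\widetilde\Psi(u\pm\nu+l)\cdot O(|\nu|^{\mp2\Re\nu-l-1/2})$. For $|\nu|\le1$, we write the sum of the residues as an integral over small loops that avoid $s=0$, so coalescing poles cause no loss. This gives the continuation and \eqref{eq:Bbound}. The pole at $s=u-\nu$ gives \eqref{eq:polar}.

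Finally, $|J_n(y)|\le\min\{1,(y/2)^n/n!\}$ and $yJ_n'=nJ_n-yJ_{n+1}$ imply
\[
(x\partial_x)^j\big(J_{\ell-1}(4\pi\sqrt x)\Psi(x)\big)\ll_{j,A}\ell^{-A}\min\{\sqrt x,x^{-3}\}.
\]
Partial integration yields the last claim.
\end{proof}

\section{Proof of Theorems \ref{thm:band} and \ref{thm:window}: the First Moment}

\subsection{Proof of Theorem \ref{thm:band}}

Use \eqref{eq:AFE} with $k=1$, $\alpha=0$, and $a=b=1/2$. Up to a negligible error,
\[
Z(0)=\Sigma+X(t)\overline\Sigma,\qquad\Sigma=\sum_{n\le T^{1/2+\ve}}\frac{\lambda(n)}{n^{1/2+it}}V_t\Big(\frac n{\sqrt q}\Big).
\]
The weight $\phi$ is a superposition of the waves $w(t)e^{i\xi t}$ with $|\xi|\le\varLambda$, so we may apply Lemma \ref{lem:Kuz} to $\langle\phi Z(0)\rangle$. For an Eisenstein series $Z(0)=\zeta(1/2)\zeta(1/2+2it)$, which accounts for the last term of $m_\delta$. As $V_t(1/\sqrt q)-1$ is negligible, the diagonal gives $\pi^{-2}\int\phi(t)t(1+X(t))\nd t$.

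By \eqref{eq:freq}, the Kloosterman terms of $\Sigma$ have frequencies $\xi-2\log(cq)$ and $\xi+2\log(cq/n)$. Those of $X\overline\Sigma$ have frequencies $\xi-2\log(cq^2/n)$ and $\xi+2\log c$. By \eqref{eq:wave}, only the last type survives, and only for $c\le T^\eta$. Its contribution is
\[
\sum_{c\le T^\eta}\int\phi(t)c^{2it}\overline{\mathcal K_c(t)}\nd t,
\]
where
\[
\mathcal K_c(t)=\frac{\beta(t)}{X(t)}\sum_\pm\frac{(\pm1)^\delta}{2c}\sum_{n\le T^{1/2+\ve}}\frac{S(1,\pm n;c)}{\sqrt n}F_t\Big(\pm\frac n{c^2}\Big)V_t\Big(\frac n{\sqrt q}\Big).
\]
Trivially, $\mathcal K_c$ is flat of size $T^{3/4+\ve}$. Hence each $c\ge2$ contributes a negligible amount if $\psi=1$, and otherwise
\[
\ll T^{7/4+\ve}\int|\hat\psi(\xi)|(1+T|\xi+2\log c|)^{-3}\nd\xi\ll T^{3/4+\ve}.
\]
The total is $O(T^{4/5})$.

For $c=1$, expand $F_t$ in its power series. The sum over $\pm$ keeps only the powers $n^l$ with $l\equiv\delta\ (\mathrm{mod}\ 2)$, and those with $l\ge4$ contribute $O(1/T)$ to $\mathcal K_1$. For the other $l$,
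\[
\sum_{n\ge1}n^{l-1/2}V_t\Big(\frac n{\sqrt q}\Big)=\frac1{2\pi i}\int_{(4)}\zeta\Big(\frac12-l+s\Big)G(s,t)q^{s/2}\frac{\nd s}s=\zeta\Big(\frac12-l\Big)+O(T^{-A}),
\]
because $\varpi(1/2+l)=0$ cancels the pole of $\zeta$. By \eqref{eq:beta},
\[
\mathcal K_1(t)=(1-\delta)\frac{2\zeta(1/2)}\pi\sqrt q+O\big(T^{-1/2}\big).
\]
As $\phi\ll\log T$, the theorem follows.

\subsection{Twisted Moments in a Window}

Let $\kappa$ be the convolution of $(1+|y|)^{-A_0}$ with a non-zero, non-negative Schwartz function whose Fourier transform is supported in $[-1,1]$. Then $\kappa(y)\asymp(1+|y|)^{-A_0}$. Let $w\ge0$ be a flat weight equal to $1$ on $[T/2,2T]$, and put
\[
\phi_0(t)=w(t)\kappa(\varLambda(t-T)).
\]
This is a superposition, of total mass $O(1)$, of the waves $w(t)e^{i\xi t}$ with $|\xi|\le\varLambda$.

\begin{lem}\label{lem:twisted}
For $m\le T^\eta$ we have
\[
\langle\phi_0\lambda(m)\rangle=\frac{\mathbf 1_{m=1}}{\pi^2}\int\phi_0(t)t\,\nd t+O(T^{-A}),
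\]
\[
\langle\phi_0|Z(0)|^2\lambda(m)\rangle=\frac1{\pi^3i}\int\phi_0(t)t\oint\zeta(1+2s)G^*(s,t)q^s\frac{\tau_{it}(m)}{m^{1/2+s}}\frac{\nd s}s\,\nd t+O\big(T^{2/3}\big),
\]
where the inner integral is over $|s|=1/\log T$.
\end{lem}

\begin{proof}
The first formula follows from Lemma \ref{lem:Kuz}, \eqref{eq:freq}, and \eqref{eq:wave}.

For the second, insert \eqref{eq:AFE2}, truncated at $n\le T^{1+\eta}$. The diagonal $n=m$ gives the main term, after the contour in $W_t$ is shifted far to the left. In the Kloosterman terms write $\tau_{it}(n)n^{it}=\sum_{n_1n_2=n}n_1^{2it}$. The direct part is then a sum over $c,n_1,n_2$ and $\pm$ of
\[
(\pm1)^\delta\frac{S(m,\pm n_1n_2;c)}{c\sqrt{n_1n_2}}\int\phi_0(t)\beta(t)\Big(\frac{mn_1^2}{c^2}\Big)^{it}F_t\Big(\pm\frac{mn_1n_2}{c^2}\Big)W_t\Big(\frac{n_1n_2}q\Big)\nd t.
\]
The frequency is $\xi+\log(mn_1^2/c^2q^2)$, so we may assume $n_1>cT^{1-2\eta}$. Then $cn_2\le T^{3\eta}$.

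Fix $t$, $c$, $n_2$, and the class of $n_1$ modulo $c$. By the second derivative test \cite[Theorem 5.9]{Ti}, the partial sums of $n_1^{2it}$ are $O(T^{1/2+\eta})$. By Lemma \ref{lem:F}, the function $n_1^{-1/2}F_tW_t$ has size and total variation $O(T^{-1/2+3\eta+\ve})$. So the $n_1$-sum is $O(T^{4\eta+\ve})$. There are $O(T^{6\eta})$ choices of $c$, $n_2$, and the class, and $\beta(t)\ll\sqrt T$. The direct part is therefore $O(T^{1/2+10\eta+\ve})$. The conjugate part is treated identically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}

Let $E_\ell(x)=\sum_{n\le\ell}x^n/n!$. For even $\ell$,
\[
\frac{\nd}{\nd x}\big(E_\ell(x)E_\ell(-x)\big)=\frac{x^\ell}{\ell!}\big(E_\ell(x)-E_\ell(-x)\big)\ge0\qquad(x\ge0).
\]
Hence, for all real $x$,
\begin{equation}\label{eq:E}
E_\ell(x)>0,\qquad E_\ell(x)E_\ell(-x)\ge1,\qquad|E_\ell(x)-e^x|\le2^{-\ell}e^{2|x|},
\end{equation}
the last inequality being clear from the power series.

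Put $y_j=T^{\eta\exp(-j)/2}$, and let $\mathcal I_j$ be the set of primes in $(y_{j+1},y_j]$ for $j\ge1$. Then $\sum_{p\in\mathcal I_j}1/p\ll1$, and only $O(\log\log T)$ of the $\mathcal I_j$ are non-empty. Define
\[
a_p=\frac{\cos(T\log p)}{\sqrt p},\qquad\mathcal V=\sum_{p\le y_1}a_p^2,\qquad\mathcal P_j=\sum_{p\in\mathcal I_j}a_p\lambda(p),\qquad N_\pm=\prod_jE_{2j}(\pm\mathcal P_j).
\]
By \eqref{eq:E} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\langle\phi_0|Z(0)|\rangle^2\le\langle\phi_0N_+\rangle\,\langle\phi_0|Z(0)|^2N_-\rangle.
\end{equation}
Since $\sum_jje^{-j}<1$, the Hecke relations give $N_\pm=\sum_{m\le T^\eta}c_\pm(m)\lambda(m)$.

Let $\mathbf E$ denote expectation when the $\lambda(p)$ are independent Sato--Tate variables, so that the $\lambda(m)$ are orthonormal. For $t\asymp T$, $|s|=1/\log T$, and $p\le y_1$, put
\[
\Delta_p=\sum_{l\ge0}\frac{\lambda(p^l)\tau_{it}(p^l)}{p^{l(1/2+s)}}=1+\frac{2\lambda(p)\cos(t\log p)}{p^{1/2+s}}+O\Big(\frac1p\Big).
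\]
As $\mathbf E\lambda(p)=0$, both $\mathbf Ee^{\pm2a_p\lambda(p)}$ and $\mathbf E\big[e^{\pm2a_p\lambda(p)}|\Delta_p|\big]$ are $1+O(1/p)$. Thus
\begin{equation}\label{eq:block}
\mathbf Ee^{2|\mathcal P_j|}\ll1,\qquad\mathbf E\Big[e^{2|\mathcal P_j|}\prod_{p\in\mathcal I_j}|\Delta_p|\Big]\ll1.
\end{equation}
In particular $\sum|c_\pm(m)|^2=\mathbf EN_\pm^2\ll(\log T)^{O(1)}$. So the errors in Lemma \ref{lem:twisted} contribute $O(T^{3/4})$ to each factor in \eqref{eq:CS}. The main terms involve
\[
c_+(1)=\prod_j\mathbf EE_{2j}(\mathcal P_j),\qquad\sum_mc_-(m)\frac{\tau_{it}(m)}{m^{1/2+s}}=\prod_j\mathbf E\Big[E_{2j}(-\mathcal P_j)\prod_{p\in\mathcal I_j}\Delta_p\Big].
\]

By Taylor expansion, $\mathbf Ee^{a_p\lambda(p)}=1+a_p^2/2+O(p^{-3/2})$, and
\[
\mathbf E\big[e^{-a_p\lambda(p)}\Delta_p\big]=1+\frac{a_p^2}2-\frac{2a_p\cos(t\log p)}{p^{1/2+s}}+O\big(p^{-3/2}\big).
\]
The latter is at most $\exp(b_p)$ in absolute value, where
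\[
b_p=-\frac32a_p^2+O\bigg(\frac{\min\{1,(|t-T|+|s|)\log p\}}p+\frac1{p^{3/2}}\bigg).
\]
By \eqref{eq:E} and \eqref{eq:block}, replacing $E_{2j}$ by the exponential function changes the $j$-th factor of either product by $O(4^{-j})$. Since $\sum_{p\in\mathcal I_j}b_p=O(1)$, the $j$-th factor of the second product is at most $(1+O(4^{-j}))\exp\big(\sum_{p\in\mathcal I_j}b_p\big)$ in absolute value. The first product is similar. Therefore
\[
c_+(1)\ll e^{\mathcal V/2},\qquad\sum_mc_-(m)\frac{\tau_{it}(m)}{m^{1/2+s}}\ll e^{-3\mathcal V/2}(1+|t-T|\log T)^{C_1}
\]
for an absolute constant $C_1$. Take $A_0=C_1+2$. By Lemma \ref{lem:twisted}, the two factors in \eqref{eq:CS} are $O(Te^{\mathcal V/2}/\log T)$ and $O(Te^{-3\mathcal V/2})$. Hence
\[
\langle\phi_0|Z(0)|\rangle\ll T(\log T)^{-1/2}e^{-\mathcal V/2}.
\]
Finally,
\[
2\mathcal V=\sum_{p\le y_1}\frac{1+\cos(2T\log p)}p=\log\log T+\log\Big|\zeta\Big(1+\frac1{\log T}+2iT\Big)\Big|+O(1).
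\]
The shift $1/\log T$ may be removed, because $(\zeta'/\zeta)(x+2iT)\ll\log T$ for $x\ge1$ (see \cite[\S3.11]{Ti}). The Eisenstein part of $\langle\phi_0|Z(0)|\rangle$ is non-negative, so the theorem follows on summing over $\delta$.

\section{Proof of Theorem \ref{thm:smooth}: the Higher Moments}

\subsection{Setup}

Let $k=a+b$ and $|\alpha_j|=j/\log T$. Then the $\alpha_j$ are distinct and $\zeta(1+\alpha_l-\alpha_j)\ll\log T$ for $l\neq j$. Put $K=T/\varPi$ and
\[
I_b(\alpha)=\big\langle\phi(t)X(t)^{-b}\Sigma_b(\alpha)\big\rangle,\qquad\mathcal J_S(\alpha)=\frac1{2\pi i}\int_{(1/4)}\varpi_S(\alpha;s)e^{s^2}\frac{\nd s}s.
\]
Further put $\mathcal Q_0(\alpha;q)=0$ and
\begin{align*}
\mathcal Q_1(\alpha;q)&=2q^{\sigma/2}G(0)\prod_j\zeta(1/2+\alpha_j),\\
\mathcal Q_2(\alpha;q)&=\frac{\mathcal Q_1(\alpha;q)}{2\pi i}\oint_{|z|=1/4}\frac{q^z\prod_j\zeta(1+\alpha_j+z)}{\zeta(1/2+z)\zeta(3/2+z)}\nd z.
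\end{align*}

\begin{proposition}\label{prop}
For $b\in\{0,1,2\}$ with $b\le k$ we have
\[
I_b(\alpha)=\int\phi(\pi q)\Big\{q\sum_{|S|=b}\zeta_S(\alpha;q)\mathcal J_S(\alpha)+(1-\delta)\sqrt q\,\mathcal Q_b(\alpha;q)\Big\}\nd q+O\big(T^{1+\ve}\sqrt K\big).
\]
If $b\le1$, the factor $\sqrt K$ may be omitted.
\end{proposition}

The proof occupies \S\S\ref{sec:Kuz}--\ref{sec:cont}.

\subsection{Application of the Kuznetsov Formula}\label{sec:Kuz}

Truncate $\Sigma_b$ at $d^2n\le T^{b+\ve}$, and apply Lemma \ref{lem:Kuz} with $m=1$ to the wave
\[
\phi(t)X(t)^{-b}(d^2n)^{-it}V_t(d^2n/q^b),
\]
whose frequency is $\mu=\log(q^{2b}/d^2n)$. The diagonal term $n=1$ is negligible unless $b=0$ and $d=1$. In that case, by \eqref{eq:V}, it equals $V(1)\int\phi(\pi q)q^{1+\sigma/2}\nd q+O(T)$, and $V(1)=\mathcal J_\emptyset(\alpha)$.

Kloosterman terms with $n/c^2\ge T^{3/2}$ occur only for $b=2$, and they are negligible by Lemma \ref{lem:large}. In the other terms, by \eqref{eq:freq}, the conjugate part has frequency $2\log(cq^{b+1}/dn)\gg\log T$ and is negligible. The direct part has frequency $2\log(q^{b-1}/cd)$, and it contributes
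\begin{equation}\label{eq:off}
\sum_\pm\frac{(\pm1)^\delta}2\sum_{c,d,n}\frac{D(d,n)}{d\sqrt n}\frac{S(1,\pm n;c)}c\Phi^\pm\Big(cd,\frac n{c^2}\Big),
\end{equation}
where the variables are restricted as above and
\[
\Phi^\pm(y,x)=\int\phi(t)\frac{\beta(t)}{X(t)^b}y^{-2it}F_t(\pm x)V_t\Big(\frac{xy^2}{q^b}\Big)\nd t.
\]
For $b=0$ this is negligible, so Proposition \ref{prop} holds in that case.

\subsection{The Case $b=1$}

Only $c=d=1$ survives in \eqref{eq:off}. Let $V^\flat(x)=\cos(2\pi x-\pi\delta/2)V(x)$. By \eqref{eq:beta}, \eqref{eq:V}, and Lemma \ref{lem:F},
\[
I_1(\alpha)=2\int\phi(\pi q)q^{(1+\sigma)/2}\sum_n\frac{D(1,n)}{\sqrt n}V^\flat\Big(\frac nq\Big)\nd q+O\big(T^{1+\ve}\big).
\]
Apply Mellin inversion and \eqref{eq:D}, and shift the contour to $\Re s=-1/2$. The $n$-sum becomes
\[
\sum_jq^{1/2-\alpha_j}\widetilde{V^\flat}\Big(\frac12-\alpha_j\Big)\prod_{l\ne j}\zeta(1+\alpha_l-\alpha_j)+V^\flat(0)\prod_j\zeta\Big(\frac12+\alpha_j\Big)+O\big(q^{-1/2}\big).
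\]
Here $V^\flat(0)=(1-\delta)G(0)$. By the Parseval formula and \eqref{eq:C},
\[
\widetilde{V^\flat}\Big(\frac12-\alpha_j\Big)=\frac1{2\pi i}\int_{(1/4)}G(s)C\Big(\frac12-\alpha_j-s\Big)\frac{\nd s}s=\frac12\mathcal J_{\{j\}}(\alpha).
\]
This proves Proposition \ref{prop} for $b=1$.

\subsection{The Case $b=2$: Removal of the Oscillation}

The frequency is now $2\log(q/cd)$, so only $T/20\le cd\le2T$ matters, and then $n/c^2\ll T^\ve$. Fix $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/20,2]$. With negligible error, we multiply $\Phi^\pm(y,x)$ by $\chi_1(y/T)\chi(x/T)$ and drop all other restrictions in \eqref{eq:off}. Since $y=cd$ is an integer, we may also multiply it by $e(y)$. Define
\[
\Psi^\pm_u(x)=\chi\Big(\frac xT\Big)\int_0^\infty\chi_1\Big(\frac yT\Big)\Phi^\pm(y,x)e(y)y^{2u}\frac{\nd y}y.
\]
By Mellin inversion and $(cd)^{-2u}=(n/c^2)^u(d^2n)^{-u}$, up to a negligible error
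\begin{equation}\label{eq:I2}
I_2(\alpha)=\sum_\pm\frac{(\pm1)^\delta}{2\pi i}\int_{(2)}\sum_{d,n}\frac{D(d,n)}{(d^2n)^{1/2+u}}\sum_c\frac{S(1,\pm n;c)}c\Big(\frac n{c^2}\Big)^u\Psi^\pm_u\Big(\frac n{c^2}\Big)\nd u.
\end{equation}

\begin{lem}\label{lem:Psi}
Let $0\le\Re u\le2$ and $v=\Im u$. For every $A$,
\begin{equation}\label{eq:Psi1}
\Psi^\pm_u=O_{\mathscr S}\big(T^{2\Re u}\Omega(v)\big),\qquad\Omega(v)=\frac T{1+|v|}\Big(1+\frac{|v|}K\Big)^{-A}.
\end{equation}
If $|v|\le1$, then
\begin{equation}\label{eq:Psi2}
\Psi^\pm_u=2(-1)^\delta\phi^*(2u)V+O_{\mathscr S}\big(T^{2\Re u}\big),\qquad\phi^*(s)=\int\phi(\pi q)q^{s+\sigma/2}\nd q.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:beta},
\[
\frac{\beta(t)}{X(t)^2}=\frac2\pi(-1)^\delta e^{-\pi i/4}\sqrt q\Big(\frac qe\Big)^{2it}\Big(1+O\Big(\frac1t\Big)\Big).
\]
So $\Psi_u^\pm(x)$ is a double integral with phase $2t\log(q/ey)+2\pi y+2v\log y$. The partial derivatives of this phase in $t$ and $y$ are
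\[
2\log(q/y),\qquad2(\pi y-t+v)/y.
\]
By \eqref{eq:V} and Lemma \ref{lem:F}, the amplitude without the factor $\phi(t)$ is flat in $t$ and $y$, with values in $\mathscr S$ as a function of $x$. All estimates below hold in $\mathscr S$.

Suppose that $|v|>T/8$. If $|v|/T$ exceeds a large constant, integrate by parts in $y$. Otherwise split the integral smoothly, and integrate by parts in $y$ where $|\pi y-t|\le T/16$ and in $t$ where $|\pi y-t|\ge T/32$. In all cases we get $O(|v|^{-B})$ for every $B$.

Suppose that $|v|\le T/8$. After the substitution $y=(t-v)z/\pi$, the phase is
\[
2(t-v)(z-1-\log z)+\Theta(t),\qquad\Theta'(t)=-2\log(1-v/t).
\]
By stationary phase at $z=1$ (see \cite{KPY} for the uniformity in parameters),
\[
\Psi^\pm_u(x)=\int\phi(t)h_0(t,x)e^{i\Theta(t)}\nd t,
\]
where $h_0$ is flat in $t$ of size $T^{2\Re u}$. This is trivially $O(T^{1+2\Re u})$. As $1/\Theta'$ is flat of size $T/|v|$, integrating by parts $j\ge1$ times gives $O(T^{2\Re u}(T/|v|)^j\varPi^{1-j})$. This proves \eqref{eq:Psi1}.

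For $|v|\le1$, substitute $y=qz$ instead, and use
\[
\int h(z)e^{2it(z-1-\log z)}\frac{\nd z}z=\frac{e^{\pi i/4}}{\sqrt q}\Big(h(1)+O\Big(\frac1t\Big)\Big)
\]
for $h\in C_c^\infty(0,\infty)$. Since $\chi(x/T)F_t(\pm x)V_t(x)=q^{\sigma/2}V(x)+O_{\mathscr S}(1/T)$, we obtain \eqref{eq:Psi2}.
\end{proof}

\subsection{The Dual Cuspidal Spectrum}

Insert \eqref{eq:Kuz2} into \eqref{eq:I2}. Everything converges absolutely by Lemmas \ref{lem:transform} and \ref{lem:Psi}. By \eqref{eq:D}, for each cusp form $f$ the sum over $d$ and $n$ is $\prod_jL(1/2+\alpha_j+u,f)$. We shift the contour to $\Re u=\ve$ and cross no poles.

Since $k\le4$, it follows from \eqref{eq:Bbound} and \eqref{eq:4th} that the Maass forms contribute
\begin{equation}\label{eq:cusp}
\ll T^\ve\int\Omega(v)\sum_{U=1}^\infty\frac{U^{1/2+\ve}}{(1+||v|-U|)^{2}}\nd v\ll T^{1+\ve}\sqrt K.
\end{equation}
By Lemma \ref{lem:transform} and the convexity bound, the holomorphic forms contribute $O(T^{1+\ve})$.

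\subsection{The Dual Continuous Spectrum}\label{sec:cont}

The remaining part of $I_2(\alpha)$ is
\[
\frac1{(\pi i)^2}\int_{(0)}\int_{(2)}\frac{\prod_j\zeta(\frac12+\alpha_j+u+\nu)\zeta(\frac12+\alpha_j+u-\nu)}{\zeta(1+2\nu)\zeta(1-2\nu)}\mathcal H(u,\nu)\,\nd u\,\nd\nu,
\]
where $\mathcal H(u,\nu)=\frac14\sum_\pm(\pm1)^\delta\mathscr B^\pm\Psi^\pm_u(u,\nu)$ is even in $\nu$.

Let $\mathcal C$ be the imaginary axis, indented to the left of $0$ by a semicircle of radius $\ve/2$. Let $\mathcal C'$ be its mirror image. Both are oriented upwards. Move $\nu$ to $\mathcal C$, and then move $u$ to $\Re u=\ve$. There the product of zeta values in the numerator is $O((1+|u+\nu|)(1+|u-\nu|))$ by the convexity bound, so the new double integral is bounded as in \eqref{eq:cusp}.

We have crossed the simple poles $u=1/2-\alpha_j\mp\nu$. By the symmetry $\nu\to-\nu$, they contribute
\[
\frac2{\pi i}\sum_j\Big(\int_{\mathcal C}+\int_{\mathcal C'}\Big)\mathcal R_j(\nu)\nd\nu,
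\]
where
\[
\mathcal R_j(\nu)=\frac{\mathcal H(\frac12-\alpha_j-\nu,\nu)}{\zeta(1+2\nu)}\prod_{l\ne j}\zeta(1+\alpha_l-\alpha_j)\zeta(1+\alpha_l-\alpha_j-2\nu).
\]
The denominator $\zeta(1-2\nu)$ has cancelled. We may therefore shift both contours to $\Re\nu=1/2-\ve$ without meeting zeros of $\zeta$. On this line, \eqref{eq:Bbound} and \eqref{eq:Psi1} give $\mathcal H\ll T^\ve\Omega(\Im\nu)|\nu|^{-3/2+\ve}$, while the product over $l$ is $O(T^\ve|\nu|^{3/2})$. So the new integrals are $O(T^{1+\ve})$. It remains to compute two kinds of residues.

\subsubsection{The main term}

The poles $2\nu=\alpha_l-\alpha_j$ with $l\ne j$ are crossed by $\mathcal C$ only, so each contributes $-4$ times its residue. Let $S=\{j,l\}$. At such a pole $2u=1-\sigma_S$, $u+\nu=1/2-\alpha_j$, and $u-\nu=1/2-\alpha_l$. By \eqref{eq:Psi2}, \eqref{eq:Parseval}, and \eqref{eq:C},
\begin{align*}
\mathcal H(u,\nu)&=\frac{\phi^*(1-\sigma_S)}{2\pi i}\int_{(1/4)}G(s)C\Big(\frac12-\alpha_j-s\Big)C\Big(\frac12-\alpha_l-s\Big)\frac{\nd s}s+O(T)\\
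&=\frac14\phi^*(1-\sigma_S)\mathcal J_S(\alpha)+O(T).
\end{align*}
The factor $\zeta(1+\alpha_l-\alpha_j-2\nu)$ has residue $-1/2$, and $\zeta(1+2\nu)$ cancels $\zeta(1+\alpha_l-\alpha_j)$. The remaining zeta values are those of $\zeta_S(\alpha;q)$. Each $S$ arises from two pairs $(j,l)$, so these poles give in total
\[
\int\phi(\pi q)q\sum_{|S|=2}\zeta_S(\alpha;q)\mathcal J_S(\alpha)\,\nd q+O\big(T^{1+\ve}\big).
\]

\subsubsection{The secondary term}

The pole of $\mathcal H$ at $u=\nu$, that is, at $2\nu=1/2-\alpha_j$, is crossed by both contours. It contributes $-8$ times its residue. As $\Psi^+_u(0)=\Psi^-_u(0)$, the residue vanishes for $\delta=1$ by \eqref{eq:polar}.

Let $\delta=0$. By \eqref{eq:polar} and \eqref{eq:Psi2}, the residue of $\mathcal H(1/2-\alpha_j-\nu,\nu)$ is
\[
-\frac12\phi^*\Big(\frac12-\alpha_j\Big)G(0)C\Big(\frac12-\alpha_j\Big)+O\big(\sqrt T\big).
\]
The Riemann functional equation gives $2C(1/2-z)=\zeta(1/2+z)/\zeta(1/2-z)$. Hence these poles contribute
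\[
\int\phi(\pi q)\sqrt q\,\mathcal Q_1(\alpha;q)\sum_j\frac{q^{-\alpha_j}\prod_{l\ne j}\zeta(1+\alpha_l-\alpha_j)}{\zeta(1/2-\alpha_j)\zeta(3/2-\alpha_j)}\,\nd q+O\big(T^{1/2+\ve}\big).
\]
By the residue theorem, the integrand is $\phi(\pi q)\sqrt q\,\mathcal Q_2(\alpha;q)$. This completes the proof of Proposition \ref{prop}.

\subsection{Conclusion}

By \eqref{eq:AFE}, up to a negligible error,
\[
\Big\langle\phi(t)X(t)^{-b}\prod_jZ(\alpha_j)\Big\rangle=I_b(\alpha)+\overline{I_a(-\bar\alpha)}.
\]
The Eisenstein part of the left side is $O(T^{1+\ve})$, by the fourth moment bound for $\zeta(s)$. Apply Proposition \ref{prop} to both terms on the right, and pair each $S$ in the first with its complement $S^c$ in the second. We have $\overline{\zeta_{S^c}(-\bar\alpha;q)}=\zeta_S(\alpha;q)$ and $\varpi_{S^c}(-\alpha;s)=\varpi_S(\alpha;-s)$. So, by the residue theorem,
\[
\mathcal J_S(\alpha)+\overline{\mathcal J_{S^c}(-\bar\alpha)}=\varpi_S(\alpha;0).
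\]
Thus the cuspidal part of the left side equals
\[
\int\phi(\pi q)\Big\{q\sum_{|S|=b}\zeta_S(\alpha;q)\varpi_S(\alpha;0)+(1-\delta)\sqrt q\big(\mathcal Q_b(\alpha;q)+\mathcal Q_a(-\alpha;q)\big)\Big\}\nd q,
\]
with the error stated in Theorem \ref{thm:smooth}, uniformly on the torus $|\alpha_j|=j/\log T$.

Both the cuspidal part and this main term are holomorphic in $\alpha$ on the closed polydisc. Averaging over the torus therefore gives the same formula at $\alpha=0$. There $X(t_f)^{-b}Z(0)^k=L_f^a\overline L{}_f^{\,b}$, and the expression in braces is $M^\delta_{a,b}(q)$ by Definitions \ref{def:P} and \ref{def:Q}. Theorem \ref{thm:smooth} is proved.

\end{document}
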